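\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathsf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
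\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Ordering Information in Long-Range Swap Processes\\
with Arbitrary Species Composition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $W_t$ be the left-to-right order of the species in a long-range swap process, and let $U$
be an input that depends on the initial configuration. Lee found the leading long-time
behavior of the mutual information $I(U;W_t)$ for distinct species and for two three-particle
compositions. We treat every composition, with each species either blocking or pushing its own
particles. If the initial diameter has a finite moment of integer order $R\ge2$, then
$I(U;W_t)$ has an expansion in powers of $t^{-1/2}$ with error $o(t^{-R/2})$. The $t^{-1}$
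coefficient involves one initial coordinate per species and the Fisher information in the
interleaving of extreme eigenvalues of minors of independent GUE matrices. For consecutive
sites and a uniform initial order, this coefficient is positive and is the same under blocking
and under pushing. We evaluate the $t^{-3/2}$ coefficient for distinct species, and we use the
term of this order to separate the two rules for three particles. Finally, we show that
$I(W_0;W_t)$ can increase with $t$ for any number $n\ge3$ of distinct species. These results
answer Lee's questions on the long-time limit for repeated species and on monotonicity.
\end{abstract}

\section{Introduction}

Consider $n$ particles on $\Z$ belonging to $q\ge2$ species, ranked from the weakest, $1$, to
the strongest, $q$. The vector $\bn=(n_1,\dots,n_q)$ of their positive multiplicities is the
\emph{composition}. In Lee's long-range swap process \cite{LeeInterp,Lee}, an activated
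particle passes the stronger particles on its right and trades places with the first weaker
particle or vacancy. A particle of its own species either cancels the move (the TASEP-type
rule, or \emph{blocking}) or is passed as well (the drop--push-type rule, or \emph{pushing}).
Reading the species from left to right at time $t$ gives the \emph{species word} $W_t$. How
quickly does this word forget the initial state?

We measure the memory by the mutual information $I(U;W_t)$, in nats, where $U$ is an input
such as the initial word $W_0$. For distinct species and a finitely supported initial law, Lee
\cite[Theorem~4.1]{Lee} proved
\begin{equation}\label{eq:lee}
 I(U;W_t)=C_U/t+O(t^{-3/2})
\end{equation}
with an explicit $C_U$. For repeated species, the long-time results of \cite{Lee} cover the
compositions $(2,1)$ and $(1,2)$ on consecutive sites. Section~7 of that paper asks whether
$tI(W_0;W_t)$ has a positive finite limit for every composition, given consecutive sites and a
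uniform initial word, and how the limit depends on the multiplicities, their order and the
rule. It also asks whether the information is monotone in time, and whether blocking always
retains more of it than pushing. We answer the questions on the limit and on monotonicity, and
we give a partial answer to the last one.

\subsection{Main results}

\paragraph{Long times for every composition.}
Call the leftmost particle of a pushing species, or the rightmost particle of a blocking
species, its \emph{leader}. Let $\ell_i$ be the initial position of the leader of species $i$,
reduced by one for each stronger particle on its left. Theorem~\ref{thm:main} states that
\[
 I(U;W_t)=\frac{\tr(J\Sigma_U)}{2t}+\sum_{h=3}^R\frac{C_U^{(h)}}{t^{h/2}}+o(t^{-R/2}),
 \qquad \Sigma_U=\Cov\bigl(\E[\ell\mid U]\bigr),
\]
whenever the initial diameter has a finite $R$th moment. The composition and the rule of each
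species are arbitrary. The $q\times q$ matrix $J$ is the Fisher information of a random-matrix
ranking experiment, and its kernel consists exactly of the constant vectors. Thus only the
$q-1$ relative coordinates of the leaders are visible at order $t^{-1}$, however many
particles there are.

\paragraph{Consecutive sites.}
For consecutive sites and a uniform initial word, Corollary~\ref{cor:packed} gives
\begin{equation}\label{eq:packed}
 C_{\bn}:=\lim_{t\to\infty}tI(W_0;W_t)=\frac12\sum_{i=2}^qJ_{ii}\,\sigma_i^2>0,
 \qquad
 \sigma_i^2=\frac{n_{<i}\,n_i\,(n_{<i}+n_i+1)}{(n_i+1)^2(n_i+2)},
\end{equation}
where $n_{<i}=n_1+\dots+n_{i-1}$. The limit is the same when all species block as when all
species push. Under either rule,
\begin{equation}\label{eq:ratio}
 \frac{C_{(m,m')}}{C_{(m',m)}}=\frac{(m+1)^2(m+2)}{(m'+1)^2(m'+2)}.
\end{equation}
The factor three of \cite[Theorem~6.4]{Lee} is the case $(m,m')=(2,1)$.

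\paragraph{The second coefficient.}
Theorem~\ref{thm:second} evaluates the $t^{-3/2}$ term in \eqref{eq:lee}, which was left
undetermined in \cite[Remark~4.6]{Lee}. For $(2,1)$ and $(1,2)$, Theorem~\ref{thm:rules} shows
that the two rules differ at this order, and that blocking retains strictly more information
at all large times.

\paragraph{Monotonicity.}
For two distinct species on fixed sites, $I(W_0;W_t)$ never increases
\cite[Proposition~5.3]{Lee}. Theorem~\ref{thm:mono} shows that this fails for every $n\ge3$.
For large $n$ the increase can exceed an absolute constant, even with two equally likely
initial words.

\subsection{Relation to existing work}

The closest work is \cite{Lee}, from which we take the reduction to independent single-species
processes. The role of conditional means in $C_U$ was found there, as was the fact that one
member of a repeated pair does not affect the word to first order. The proofs in \cite{Lee}
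use Poisson likelihood ratios and explicit two-particle marginals.

We work with the determinantal transition laws of Sch\"utz \cite{Schutz} and of Alimohammadi,
Karimipour and Khorrami \cite{AKK}. Borodin and Ferrari \cite{BF} showed that blocking to the
right and pushing to the left share one determinantal formula, and this fact underlies our
comparison of the rules. The Brownian determinant is due to Warren \cite{Warren}, whose
verification of its boundary condition we reuse in Lemma~\ref{lem:leader}. The link with
minors of the Gaussian unitary ensemble (GUE) is due to Baryshnikov \cite{Bar}. The
leading-order Gaussian limit of such determinants was recently applied to a persistence
problem in \cite{ACLM}.

Edgeworth expansions combined with Euler--Maclaurin summation are standard for sums of
independent lattice variables \cite{BR}. Constant shifts that remove first-order corrections
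for TASEP appear, in another scaling regime, in \cite{FF}. The quadratic approximation of
information for weak signals \cite{PvdM} and its linear approximation for a rare input
\cite{Verdu} are also classical.

\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the notation and states the results that we quote.
Section~\ref{sec:channel} expands the law of the word to all orders, and
Section~\ref{sec:info} deduces the expansion of the information. Section~\ref{sec:second}
studies its second term. Section~\ref{sec:mono} gives the counterexamples to monotonicity, and
Section~\ref{sec:open} lists what remains open.

\section{The particle model and its Gaussian limit}\label{sec:model}

Give species $i$ the sign $s_i=-1$ if it blocks and $s_i=+1$ if it pushes. Vacancies carry the
label $0$.

\begin{definition}[Long-range swaps]\label{def:model}
Particles occupy distinct sites and are activated independently at rate one. When a particle
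of species $i$ at $x$ is activated, the labels at $x$ and $x'$ are exchanged. Here $x'$ is the
nearest site to the right of $x$ whose label is at most $i$ if $s_i=-1$, and less than $i$ if
$s_i=+1$.
\end{definition}

Index the coordinates of $\R^n$ by the pairs $(i,k)$ with $1\le i\le q$ and $1\le k\le n_i$,
and put
\[
 \cD=\{\xi\in\R^n:\xi_{i,1}\le\dots\le\xi_{i,n_i}\text{ for every }i\}.
\]
A point $\xi\in\cD$ with distinct coordinates has a word $W(\xi)$, obtained by sorting the
coordinates and recording their first indices. The points with word $w$ form an open cone
$\cC_w$, defined by one chain of $n-1$ strict inequalities. A configuration with word $w$ is a
point $r\in\cC_w\cap\Z^n$, where $r_{i,k}$ is the site of the $k$th particle of species $i$.
We write
\[
 W_t=W(r(t)),\qquad K_t(r,w)=\PP(W_t=w\mid r(0)=r).
\]
An \emph{input} is a discrete random variable $U$ such that $(U,r(0))$ is independent of the
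activation clocks. The symbol $\one$ denotes a vector of ones. Implied constants may depend on
$\bn$ and on the order of the expansion under discussion.

\paragraph{The transition kernel.}
The \emph{compressed coordinates} of $r$ are
\[
 z_{i,k}=r_{i,k}-\#\{(j,l):j>i,\ r_{j,l}<r_{i,k}\}.
\]
The leader coordinates are $\ell_i(r)=z_{i,1}$ if $s_i=+1$ and $\ell_i(r)=z_{i,n_i}$ if
$s_i=-1$.

\begin{proposition}[{Lee \cite[Proposition~6.1]{Lee}}]\label{prop:lee}
The map $r\mapsto z$ is a bijection onto the integer arrays that are strictly increasing in
$k$. Given $r(0)$, the $q$ processes $(z_{i,k}(t))_{k\le n_i}$ are independent, and the $i$th
is the one-species process of Definition~\ref{def:model} with sign $s_i$.
\end{proposition}

For $s=\pm1$ let $F_0^s$ be the Poisson mass function of mean $t$ on $\Z$, and set
\[
 F^s_{j+1}(x)=\sum_{u\ge0}F_j^s(x-su)\quad(j\ge0),\qquad
 F^s_{j-1}(x)=F^s_j(x)-F^s_j(x-s)\quad(j\le0).
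\]
The one-species transition probability from $z$ to $z'$ is
$\det[F^s_{s(l-k)}(z'_k-z_l)]$; see \cite{Schutz} for $s=-1$, \cite{AKK} for $s=+1$, or
\cite[Proposition~2.1]{BF} for both. Proposition~\ref{prop:lee} therefore gives
\begin{equation}\label{eq:kernel}
 \PP(r(t)=r'\mid r(0)=r)
 =\prod_{i=1}^q\det\bigl[F^{s_i}_{s_i(l-k)}(z'_{i,k}-z_{i,l})\bigr]_{k,l=1}^{n_i}.
\end{equation}

\paragraph{The limiting experiment.}
Let $\phi_0=\phi$ be the standard normal density. Define $\phi_j$ for $j\in\Z$ by
$\phi_{j-1}=\phi_j'$ and $\phi_j(-\infty)=0$, so that $\phi_1=\Phi$ is the normal distribution
function. The Gaussian counterpart of \eqref{eq:kernel} is
\begin{equation}\label{eq:f}
 f(\xi;\eta)=\prod_{i=1}^q
 \det\bigl[\phi_{s_i(l-k)}\bigl(s_i(\xi_{i,k}-\eta_{i,l})\bigr)\bigr]_{k,l=1}^{n_i},
 \qquad \xi,\eta\in\R^n.
\end{equation}
Let $H_1,\dots,H_q$ be independent Hermitian matrices of sizes $n_1,\dots,n_q$, with densities
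proportional to $\exp(-\frac12\tr H^2)$. From each of the $n_i$ leading principal submatrices
of $H_i$ take the largest eigenvalue if $s_i=+1$, and the smallest if $s_i=-1$. List these
numbers in increasing order as $X_{i,1},\dots,X_{i,n_i}$.

\begin{proposition}[{Baryshnikov \cite{Bar}, Warren \cite[Section~4]{Warren}}]\label{prop:gue}
The vector $X$ has density $f(\,\cdot\,;0)$ on $\cD$.
\end{proposition}

The cited works treat the largest eigenvalues for one matrix. The version above follows by
independence and the symmetry $H\mapsto-H$.

\section{Expansion of the ordering channel}\label{sec:channel}

Throughout, $t\ge1$ and $\eps=t^{-1/2}$. It is convenient to shift the compressed coordinates
by constants. Put
\begin{equation}\label{eq:y}
 y_{i,k}(r)=z_{i,k}+\tfrac12\sum_{j>i}n_j-\tfrac14(2k-n_i-1).
\end{equation}
Then $y(r)\in\cD$. If $r$ has word $w$, then $y(r)=\chi(r)+\gamma^w$, where
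\begin{equation}\label{eq:chi}
 \chi_{i,k}(r)=r_{i,k}-\frac14\sum_{j,l}\sgn(r_{i,k}-r_{j,l}),\qquad
 \gamma^w_{i,k}=\frac14\sum_{j,l}\sgn(r_{i,k}-r_{j,l})\sgn(i-j),
\end{equation}
and $\sgn0=0$. This is checked by separating the terms with $j>i$, $j=i$ and $j<i$. The vector
$\gamma^w$ depends on $r$ only through $w$.

\begin{theorem}[Expansion of the word law]\label{thm:channel}
There are smooth functions $P_{h,w}:\R^n\to\R$, $h\ge0$, such that for every $N\ge1$,
\begin{equation}\label{eq:channel}
 K_t(r,w)=\sum_{h<N}\eps^hP_{h,w}(\eps y(r))+O(\eps^N),
\end{equation}
uniformly over $t\ge1$ and $r$ with $\|\eps y(r)\|\le1$. Moreover, $P_{0,w}=P_w$ and
$P_{1,w}=L_w+E_w$, where
\begin{equation}\label{eq:PLE}
\begin{gathered}
 P_w(\eta)=\int_{\cC_w}f(\xi;\eta)\,d\xi,\qquad
 L_w(\eta)=\int_{\cC_w}\gamma^w\cdot\nabla_\xi f(\xi;\eta)\,d\xi,\\
 E_w(\eta)=-\frac16\int_{\cC_w}\sum_{i,k}\partial_{\xi_{i,k}}^3f(\xi;\eta)\,d\xi .
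\end{gathered}
\end{equation}
\end{theorem}

The term $L_w$ comes from the difference between physical and compressed positions. The term
$E_w$ comes from the third cumulant of the Poisson law.

\subsection{The entries of the determinants}

Given $s$ and $j$, call a real number $c\ne0$ \emph{admissible} if $sc>0$ or $j\le0$. For such
$c$, Laplace inversion gives
\begin{equation}\label{eq:phiint}
 \phi_j(su)=\frac1{2\pi\ii}\int_{c+\ii\R}(s\zeta)^{-j}e^{\zeta u+\zeta^2/2}\,d\zeta .
\end{equation}
In particular, $u\mapsto\phi_j(su)$ and each of its derivatives are $O(e^{cu})$ on $\R$.

\begin{lemma}\label{lem:entry}
There are polynomials $b_{j,h}$, with $b_{j,0}=1$ and $b_{j,1}(\zeta)=-\zeta^3/6$, such that
for every $N\ge1$ and every admissible $c$,
\[
 \eps^{j-1}F_j^s(x)=\sum_{h<N}\eps^h\,b_{j,h}(\partial_u)\bigl[\phi_j(su)\bigr]
 +O_{j,N,c}(\eps^Ne^{cu}),
 \qquad u=\eps\Bigl(x+\frac{sj}2-t\Bigr),
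\]
uniformly in $x\in\Z$ and $t\ge1$.
\end{lemma}

\begin{proof}
On the line $\operatorname{Re}\zeta=c$ we have the absolutely convergent series
\[
 \sum_{x\in\Z}F_j^s(x)e^{-\eps\zeta x}
 =(1-e^{-s\eps\zeta})^{-j}\exp\{t(e^{-\eps\zeta}-1)\}.
\]
Put $g_1(v)=(v/2)/\sinh(v/2)$ and $g_2(v)=(e^{-v}-1+v)/v^2$. Fourier inversion yields
\begin{equation}\label{eq:Fint}
 \eps^{j-1}F_j^s(x)=\frac1{2\pi\ii}\int_{c-\ii\pi/\eps}^{c+\ii\pi/\eps}
 (s\zeta)^{-j}e^{\zeta u}\,\Theta(\eps,\zeta)\,d\zeta,
 \qquad
 \Theta(\eps,\zeta)=g_1(\eps\zeta)^je^{\zeta^2g_2(\eps\zeta)}.
\end{equation}
Let $\zeta=c+\ii\theta$ with $|\theta|\le\pi/\eps$, and let $0<\delta\le\eps$. Then
$\delta\zeta$ lies in the rectangle $|\operatorname{Re}v|\le|c|$,
$|\operatorname{Im}v|\le\pi$, near which $g_1$, $1/g_1$ and $g_2$ are analytic. Also,
\[
 \operatorname{Re}\bigl[\zeta^2g_2(\delta\zeta)\bigr]
 =c^2g_2(\delta c)-e^{-\delta c}\,\frac{1-\cos\delta\theta}{\delta^2}
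 \le C-c'\theta^2,\qquad c'=2e^{-|c|}/\pi^2 .
\]
Hence $|\partial_\delta^N\Theta(\delta,\zeta)|\le C(1+|\theta|)^{3N}e^{-c'\theta^2}$, and
Taylor's theorem gives
\[
 \Theta(\eps,\zeta)=e^{\zeta^2/2}\sum_{h<N}\eps^hb_{j,h}(\zeta)
 +O\bigl(\eps^N(1+|\theta|)^{3N}e^{-c'\theta^2}\bigr).
\]
The polynomials $b_{j,h}$ do not depend on $c$. The first two are read from
$g_1(v)=1+O(v^2)$ and $g_2(v)=\frac12-\frac v6+O(v^2)$. Insert this expansion in
\eqref{eq:Fint}. Extending the integrals of the main terms to the whole line costs
$O(\eps^Ne^{cu})$, and \eqref{eq:phiint} evaluates them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:channel}}

\begin{proof}
\emph{Local expansion.}
Put $\eta=\eps y(r)$ and $\xi=\eps(y(r')-t\one)$. Consider the determinant in
\eqref{eq:kernel} of a species with sign $s$ and multiplicity $m$, and omit the species index.
Its $(k,l)$ entry has $j=s(l-k)$. By \eqref{eq:y}, the variable $u$ of Lemma~\ref{lem:entry}
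is $\xi_k-\eta_l$. In each term of the permutation expansion the indices $j$ sum to zero, so
the factors $\eps^{1-j}$ multiply to $\eps^m$.

Entries with $j>0$ decay in only one direction, but their products decay on $\cD$. Let $k_*=m$
if $s=+1$ and $k_*=1$ if $s=-1$. All entries of row $k_*$ have $j\le0$, so in this row we may
take $c=\pm(2m-1)$ with $c\,\xi_{k_*}\le0$. In the other rows we take $c=s$. On $\cD$ we have
$s\xi_k\le s\xi_{k_*}$, which implies $s\xi_k\le2|\xi_{k_*}|-|\xi_k|$. Therefore
\[
 \sum_{k\ne k_*}s\xi_k-(2m-1)|\xi_{k_*}|\le-\sum_{k=1}^m|\xi_k| .
\]
Multiplying the expansions of all entries, over all species, we obtain
\begin{equation}\label{eq:local}
 \PP(r(t)=r'\mid r(0)=r)
 =\eps^n\Bigl[\sum_{h<N}\eps^hf_h(\xi;\eta)+O\bigl(\eps^Ne^{-\|\xi\|_1}\bigr)\Bigr].
\end{equation}
Here $f_0=f$. Each $\xi_{i,k}$ occurs in exactly one factor of each term, so
$f_1=-\frac16\sum_{i,k}\partial^3_{\xi_{i,k}}f$. The same choice of the numbers $c$ shows that
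every $f_h$, and every derivative of it in $(\xi,\eta)$, is $O(e^{-\|\xi\|_1})$ on $\cD$,
locally uniformly in $\eta$.

\emph{Summation over a word.}
Let $r'$ range over $\cC_w\cap\Z^n$ and put $\tilde\xi=\eps(\chi(r')-t\one)$. Then
$\tilde\xi\in\cC_w$ and $\xi=\tilde\xi+\eps\gamma^w$. Since $\cD$ is convex, Taylor's theorem
rewrites \eqref{eq:local} as an expansion of the same form at $\tilde\xi$. Its first two terms
are $f$ and $\gamma^w\cdot\nabla_\xi f+f_1$.

Parametrize $\cC_w$ by the smallest coordinate and the $n-1$ successive gaps. This change of
variables preserves volume. By \eqref{eq:chi}, the gaps of $\chi(r')$ range freely over
$\{\frac12,\frac32,\dots\}$. The points $\tilde\xi$ are thus the centers of cubes of side
$\eps$ that tile $\R\times(0,\infty)^{n-1}$. Suppose that $g$ and its derivatives are
$O(e^{-\|\xi\|_1})$ on $\cC_w$, and write $\mathcal S(g)=\eps^n\sum_{r'}g(\tilde\xi)$.
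Expanding $g$ about the center of each cube gives
\[
 \int_{\cC_w}g=\mathcal S(g)+\sum_{2\le h<N}\eps^h\,\mathcal S(\mathcal M_hg)+O(\eps^N),
\]
where the $\mathcal M_h$ are constant-coefficient differential operators independent of $t$.
There is no term with $h=1$ because a cube is symmetric about its center. Apply the same
identity to each $\mathcal M_hg$ and iterate. This yields operators $\mathcal M'_h$ of the
same kind with
\[
 \mathcal S(g)=\int_{\cC_w}g+\sum_{2\le h<N}\eps^h\int_{\cC_w}\mathcal M'_hg+O(\eps^N).
\]
We apply this formula to each term of the local expansion. The remainders sum to $O(\eps^N)$
because $\mathcal S(e^{-\|\cdot\|_1})=O(1)$. This proves \eqref{eq:channel} and
\eqref{eq:PLE}. The derivative bounds allow differentiation in $\eta$ under the integrals, so
the $P_{h,w}$ are smooth.
\end{proof}

\section{The information coefficient for every composition}\label{sec:info}

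With $X$ as in Proposition~\ref{prop:gue}, let $W_\infty=W(X)$ and
$\tau=(\tr H_1,\dots,\tr H_q)$. Define
\begin{equation}\label{eq:J}
 p_w=\PP(W_\infty=w)=P_w(0),\qquad S(w)=\E[\tau\mid W_\infty=w],\qquad
 J=\sum_wp_w\,S(w)S(w)^\T .
\end{equation}
The proof of Lemma~\ref{lem:leader} shows that $S$ is the score, and $J$ the Fisher
information at $\theta=0$, for estimating $\theta\in\R^q$ from the word produced by the
matrices $H_i+\theta_i\Id$. Let $G_{(1)}<\dots<G_{(q)}$ be the order statistics of $q$
independent standard normals, and put
\[
 a_k=\E G_{(k)},\qquad A_q=\sum_{k=1}^qa_k^2>0,\qquad \Pi=\Id-\tfrac1q\one\one^\T .
\]
Translating $r(0)$ does not affect $W_t$. In the following statements we therefore place its
leftmost particle at the origin. We write $\Delta$ for its diameter and
$\ell_U=\E[\ell(r(0))\mid U]$.

\begin{theorem}[Information decay for arbitrary composition]\label{thm:main}
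Fix any composition with $q\ge2$ and any signs $s_1,\dots,s_q$. For every initial law,
$\PP(W_t=w)\to p_w>0$ for each word $w$. If $\E\Delta^R<\infty$ for an integer $R\ge2$, then
for every input $U$ there are constants $C_U^{(h)}$ such that, as $t\to\infty$,
\begin{equation}\label{eq:main}
 I(U;W_t)=\sum_{h=2}^RC_U^{(h)}t^{-h/2}+o(t^{-R/2}),\qquad
 C_U^{(2)}=\tfrac12\tr(J\Sigma_U),\quad \Sigma_U=\Cov(\ell_U).
\end{equation}
As quadratic forms,
\begin{equation}\label{eq:Jbounds}
 \frac{A_q}{q-1}\,\Pi\ \le\ J\ \le\ \diag(\bn)-\frac{\bn\bn^\T}{n}.
\end{equation}
Hence $C_U^{(2)}=0$ if and only if $\Pi\ell_U$ is almost surely constant. In that case
$I(U;W_t)=O(t^{-2})$, provided that $\E\Delta^4<\infty$.
\end{theorem}

For distinct species the lower bound in \eqref{eq:Jbounds} is an equality, and $C_U^{(2)}$ is
Lee's constant $C_U$. A finitely supported law satisfies the hypothesis for every $R$. The
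coefficient $C_U^{(3)}$ is given in \eqref{eq:C3} below.

\begin{corollary}[Consecutive sites]\label{cor:packed}
Let the initial sites be $0,\dots,n-1$ and let $W_0$ be uniform. For any composition and
signs, $I(W_0;W_t)=C_{\bn}/t+O(t^{-3/2})$, with $C_{\bn}$ as in \eqref{eq:packed} and
\[
 A_q/q\le J_{ii}\le n_i(1-n_i/n).
\]
Reversing all signs leaves $C_{\bn}$ unchanged. Reordering the species, together with their
signs, permutes the numbers $J_{ii}$ accordingly. For two species with a common rule,
\eqref{eq:ratio} holds.
\end{corollary}

For example, there is a number $J_m\in[1/\pi,1)$ with
\[
 C_{(m,1)}=J_m\,\frac{m(m+2)}{24},\qquad C_{(1,m)}=J_m\,\frac{m}{2(m+1)^2}.
\]
These two compositions have the same number of words, but the first coefficient has order
$m^2$ and the second has order $1/m$.

\subsection{Reduction to the leaders}

\begin{lemma}\label{lem:leader}
For every word $w$ we have $p_w>0$. At $\eta=0$, the derivatives of $P_w$ and $E_w$ in
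$\eta_{i,l}$ vanish unless $(i,l)$ is a leader. The derivative of $P_w$ in the leader
coordinate of species $i$ equals $p_wS_i(w)$. The matrix $J$ satisfies \eqref{eq:Jbounds}.
\end{lemma}

\begin{proof}
Any $\xi\in\cC_w$ is the value of $X$ at diagonal matrices, with the entries $\xi_{i,k}$ in
increasing order if $s_i=+1$ and in decreasing order if $s_i=-1$. Eigenvalues are continuous,
the matrices have positive densities, and $\cC_w$ is open. Thus $p_w>0$.

If $(i,l)$ is not a leader, then $1\le l-s_i\le n_i$. At $\eta=0$, the derivative in
$\eta_{i,l}$ of column $l$ of the $i$th determinant in \eqref{eq:f} is $-s_i$ times column
$l-s_i$. Hence $\partial_{\eta_{i,l}}f(\xi;0)=0$ for all $\xi\in\R^n$, and the same holds for
the $\xi$-derivatives of $f$. This proves the assertion on vanishing derivatives.

Next take $\eta_{i,k}=\theta_i$ for all $k$. By Proposition~\ref{prop:gue}, $P_w(\eta)$ is the
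probability that the matrices $H_i+\theta_i\Id$ produce the word $w$. Therefore
\[
 P_w(\eta)=\E\Bigl[\exp\Bigl(\theta\cdot\tau-\tfrac12\sum_in_i\theta_i^2\Bigr);\
 W_\infty=w\Bigr].
\]
The derivative in $\theta_i$ at zero is $p_wS_i(w)$, and only the leader contributes to it.

A common shift preserves the word, so $S(w)\cdot\one=0$. For $v\in\R^q$ and $c\in\R$, Jensen's
inequality now gives
\[
 v^\T Jv\le\E\bigl[((v-c\one)\cdot\tau)^2\bigr]=\sum_in_i(v_i-c)^2 .
\]
Minimizing over $c$ proves the upper bound.

The leader coordinate of species $i$ in $X$ is the corner entry $(H_i)_{11}$. These $q$
entries are independent standard normals, and $W_\infty$ determines their ranks
$\rho_1,\dots,\rho_q$. The other diagonal entries are centered and independent of the corners,
so $\E[\tau_i\mid\rho]=a_{\rho_i}$. Since $\rho$ is uniform and $\sum_ka_k=0$, we have
$\E a_{\rho_i}^2=A_q/q$ and $\E[a_{\rho_i}a_{\rho_j}]=-A_q/(q(q-1))$ for $i\ne j$. A second use
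of Jensen's inequality gives
\[
 v^\T Jv\ge\E\Bigl(\sum_iv_ia_{\rho_i}\Bigr)^2=\frac{A_q}{q-1}\|\Pi v\|^2 .
\]
For distinct species $\rho$ determines $W_\infty$, and equality holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Rows.}
Put $\langle r\rangle=1+\|y(r)\|$. The choice of origin and the moment hypothesis will be used
only through $\E\langle r(0)\rangle^R<\infty$. Expanding the functions in \eqref{eq:channel}
at zero gives polynomials $k_{h,w}$ of degree at most $h$ such that, for every $N\ge1$,
\begin{equation}\label{eq:rows}
 \Bigl|K_t(r,w)-\sum_{h<N}\eps^hk_{h,w}(y(r))\Bigr|\le C_N(\eps\langle r\rangle)^N .
\end{equation}
This holds for all $r$ and all $t\ge1$. Indeed, if $\eps\langle r\rangle>1$, each term on the
left is already $O((\eps\langle r\rangle)^N)$. The first polynomials are $k_{0,w}=p_w$ and
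\begin{equation}\label{eq:k12}
\begin{aligned}
 k_{1,w}(y)&=y\cdot\nabla P_w(0)+P_{1,w}(0),\\
 k_{2,w}(y)&=\tfrac12y^\T\nabla^2P_w(0)\,y+y\cdot\nabla P_{1,w}(0)+P_{2,w}(0).
\end{aligned}
\end{equation}
Bounded convergence gives $\PP(W_t=w)\to p_w$ for every initial law.

\emph{Information.}
Let $\delta_w=\PP(W_t=w\mid U)-p_w$ and $\psi(x)=x\log x$. Then
\[
 I(U;W_t)=\sum_w\bigl[\E\psi(p_w+\delta_w)-\psi(p_w+\E\delta_w)\bigr].
\]
The function $\psi$ is bounded on $[0,1]$ and smooth near $p_w>0$. On all of $[0,1]$ it
therefore differs from its Taylor polynomial of degree $R$ at $p_w$ by $O(|x-p_w|^{R+1})$. The
constant and linear terms cancel, and
\begin{equation}\label{eq:entropy}
 I(U;W_t)=\sum_w\sum_{j=2}^R\frac{(-1)^j}{j(j-1)p_w^{j-1}}
 \bigl[\E\delta_w^j-(\E\delta_w)^j\bigr]+O\Bigl(\sum_w\E|\delta_w|^{R+1}\Bigr).
\end{equation}
Let $Z=\E[\langle r(0)\rangle\mid U]$, which has a finite $R$th moment. By \eqref{eq:rows},
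\[
 |\delta_w|^{R+1}\le C\eps^RZ^R\min(1,\eps Z).
\]
Dominated convergence shows that the error in \eqref{eq:entropy} is $o(\eps^R)$.

Both $\E\delta_w^j$ and $(\E\delta_w)^j$ are expectations of
$\prod_{b=1}^j(K_t(r^b,w)-p_w)$, where $r^1,\dots,r^j$ are copies of $r(0)$. The copies are
conditionally independent given $U$ in the first case and independent in the second. Put
$Z_*=\max_b\langle r^b\rangle$, so that $\E Z_*^R<\infty$. The product obeys an estimate of
the form \eqref{eq:rows}, with $h$th coefficient $O(Z_*^h)$ and error $O((\eps Z_*)^N)$. This
follows by multiplication if $\eps Z_*\le1$, and from the boundedness of the product
otherwise. Using the estimate with $N=R$ and with $N=R+1$, we see that the terms of order at
most $R$ approximate the product with error
\[
 O\bigl(\eps^RZ_*^R\min(1,\eps Z_*)\bigr).
\]
Its expectation is $o(\eps^R)$. The expansion of the product starts at order $\eps^j$ with
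$j\ge2$, so \eqref{eq:entropy} gives the expansion in \eqref{eq:main}.

\emph{Coefficients.}
Write $y=y(r(0))$ and $\kappa_{h,w}=\E[k_{h,w}(y)\mid U]$. The terms of orders $\eps^2$ and,
for $R\ge3$, $\eps^3$ in \eqref{eq:entropy} give
\[
 C_U^{(2)}=\sum_w\frac{\Var\kappa_{1,w}}{2p_w},\qquad
 C_U^{(3)}=\sum_w\Bigl[\frac{\Cov(\kappa_{1,w},\kappa_{2,w})}{p_w}
 -\frac{\E\kappa_{1,w}^3-(\E\kappa_{1,w})^3}{6p_w^2}\Bigr].
\]
By Lemma~\ref{lem:leader} and \eqref{eq:y}, $\kappa_{1,w}$ differs from $p_wS(w)\cdot\ell_U$
by a constant. Hence $C_U^{(2)}=\frac12\tr(J\Sigma_U)$, and \eqref{eq:Jbounds} gives the
criterion for its vanishing. If it vanishes, each $\kappa_{1,w}$ is constant, so $C_U^{(3)}=0$
as well. The last assertion follows by taking $R=4$.
\end{proof}

For later use, set
\[
 y_U=\E[y\mid U],\qquad \lambda_w=y_U\cdot\nabla P_w(0),\qquad
 \omega_w=\tfrac12\E[y^\T\nabla^2P_w(0)\,y\mid U].
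\]
Substituting \eqref{eq:k12} in the formula for $C^{(3)}_U$ gives
\begin{equation}\label{eq:C3}
 C_U^{(3)}=\cB+\cT(L)+\cT(E),
\end{equation}
where, for a family $g=(g_w)$ of smooth functions,
\begin{align*}
 \cB&=\sum_w\Bigl[\frac{\Cov(\lambda_w,\omega_w)}{p_w}
       -\frac{\E\lambda_w^3-(\E\lambda_w)^3}{6p_w^2}\Bigr],\\
 \cT(g)&=\sum_w\Bigl[\frac{\Cov(\lambda_w,\,y_U\cdot\nabla g_w(0))}{p_w}
       -\frac{g_w(0)\Var\lambda_w}{2p_w^2}\Bigr].
\end{align*}
The formula is valid for any choice of origin with $\E\|r(0)\|^3<\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:packed}]
On the sites $0,\dots,n-1$, the coordinate $z_{i,k}$ counts the particles of species at most
$i$ to the left of particle $(i,k)$. Build the uniform word by inserting the species in
increasing order, each time choosing uniformly the $n_i$ places of the new species among
$n_{<i}+n_i$. These choices are independent, and $\ell_i$ depends only on the $i$th. Thus
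$\Sigma_{W_0}$ is diagonal.

The particles of species $i$ divide the weaker ones into $n_i+1$ groups. The vector of group
sizes is uniform among the nonnegative integer vectors with sum $n_{<i}$. Under pushing,
$\ell_i$ is the size of the first group. Under blocking, it is $n_{<i}+n_i-1$ minus the size
of the last. Each size is beta-binomial with $n_{<i}$ trials and parameters $(1,n_i)$, and so
has variance $\sigma_i^2$. Theorem~\ref{thm:main} gives \eqref{eq:packed} and the bounds on
$J_{ii}$.

Replacing each $H_i$ by $-H_i$ and reversing all signs reverses $W_\infty$ and negates $\tau$.
This leaves $J$ unchanged. The definition \eqref{eq:J} does not use the priority order, so
reordering the species permutes the rows and columns of $J$. For $q=2$, the identity $J\one=0$
gives $J_{11}=J_{22}$. The ratio in \eqref{eq:ratio} is therefore the ratio of the two values
of $\sigma_2^2$.
\end{proof}

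\begin{remark}[The second moment is needed]\label{rem:sharp}
Take distinct species, $U=r(0)$ and $\E\Delta^2=\infty$. If $r,r'$ are independent copies of
$r(0)$, Pinsker's inequality gives
$I(U;W_t)\ge\frac14\sum_w\E(K_t(r,w)-K_t(r',w))^2$. By \eqref{eq:rows},
Lemma~\ref{lem:leader} and Fatou's lemma, $\liminf tI(U;W_t)$ is at least a positive multiple
of $\E\|\Pi(\ell(r)-\ell(r'))\|^2$. This expectation is infinite, since $|\ell_i-r_i|<n$.
Hence $tI(U;W_t)\to\infty$.
\end{remark}

\section{The second coefficient and the choice of rule}\label{sec:second}

For $\xi\in\R^n$ define the mirror image $\xi^*$ by $\xi^*_{i,k}=-\xi_{i,n_i+1-k}$, and let
$w^*$ be the reversal of $w$. A star on $f$, $P$, $L$ or $E$ refers to the system with all
signs reversed.

\begin{lemma}[Reflection]\label{lem:reflect}
We have $y(r^*)=y(r)^*$ and
\[
 P^*_{w^*}(\eta^*)=P_w(\eta),\qquad L^*_{w^*}(\eta^*)=L_w(\eta),\qquad
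 E^*_{w^*}(\eta^*)=-E_w(\eta).
\]
Consequently, reversing all signs and replacing $r(0)$ by $r(0)^*$, with the same $U$,
preserves $C^{(2)}_U$, $\cB$ and $\cT(L)$ and negates $\cT(E)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:chi} gives $\chi(r^*)=\chi(r)^*$ and $\gamma^{w^*}=(\gamma^w)^*$. Reversing
the order of the rows and columns in \eqref{eq:f} gives $f^*(\xi^*;\eta^*)=f(\xi;\eta)$. The
map $\xi\mapsto\xi^*$ takes $\cC_w$ onto $\cC_{w^*}$ and changes the sign of
$\sum_{i,k}\partial^3_{\xi_{i,k}}$. Substitute these facts in \eqref{eq:PLE}, and then in the
formulas for the coefficients.
\end{proof}

\subsection{Distinct species}

Let $q=n$. With $a=(a_1,\dots,a_n)$ and $M_{kl}=\E[G_{(k)}G_{(l)}]$, put
\[
 B=\Id-M+\tfrac12aa^\T,\qquad
 \beta_n=\sum_{k,l=1}^n\sgn(k-l)\,a_k\,(B_{kk}+B_{kl}).
\]

\begin{theorem}[The $t^{-3/2}$ term]\label{thm:second}
Suppose that the species are distinct and $\E\Delta^3<\infty$. Then $C_U^{(3)}=0$ for $n=2$,
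and for $n\ge3$,
\begin{equation}\label{eq:second}
 C_U^{(3)}=\frac{\beta_n}{4(n-1)(n-2)}\sum_{i=1}^n(2i-n-1)\,(\Pi\Sigma_U\Pi)_{ii}.
\end{equation}
For $n\ge3$ consecutive sites and a uniform initial word,
$C_{W_0}^{(3)}=(n+1)^2\beta_n/288$. When $n=3$ this equals $(9-4\sqrt3)/(48\pi^{3/2})$.
\end{theorem}

Thus $\Sigma_U$ determines the second coefficient as well as the first. The second coefficient
weights the species by their priority, whereas the first treats them symmetrically.

\begin{proof}
Here $f(\xi;\eta)=\prod_i\phi(\xi_i-\eta_i)$ does not depend on the signs, and
$\eta^*=-\eta$. By Lemma~\ref{lem:reflect}, the map $w\mapsto w^*$ negates $\lambda_w$ and
$E_w(0)$ and preserves $p_w$, $\omega_w$ and $\nabla E_w(0)$. Hence $\cB=\cT(E)=0$.

Let $\rho_i$ be the place of species $i$ in $w$. Put $a^w_i=a_{\rho_i}$ and
$M^w_{ij}=M_{\rho_i\rho_j}$, and define $B^w$ in the same way. Differentiating the Gaussian
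density gives
\[
 p_w=\frac1{n!},\qquad \nabla P_w(0)=\frac{a^w}{n!},\qquad
 \nabla^2P_w(0)=\frac{M^w-\Id}{n!},\qquad L_w=-\gamma^w\cdot\nabla P_w .
\]
It follows that $\cT(L)=\E\,Q(\ell_U-\E\ell_U)$, where
\[
 Q(v)=\frac1{n!}\sum_w(v\cdot a^w)\,v^\T B^w\gamma^w .
\]
With $e_i$ the standard basis vectors, \eqref{eq:chi} reads
$\gamma^w=\frac14\sum_{i<j}\sgn(\rho_j-\rho_i)(e_i+e_j)$. Thus $Q=\frac14\sum_{i<j}Q_{ij}$,
where
\[
 Q_{ij}(v)=\frac1{n!}\sum_w\sgn(\rho_j-\rho_i)\,(v\cdot a^w)\,v^\T B^w(e_i+e_j).
\]

Gaussian integration by parts gives $\E[G_{(k)}\sum_lG_{(l)}]=1$, so $M\one=\one$. Together
with $a\cdot\one=0$ this gives $B\one=0$, and $Q_{ij}$ is invariant under $v\mapsto v+c\one$.
Relabeling the species in the sum shows that $Q_{ij}$ changes sign when $v_i$ and $v_j$ are
exchanged, and is symmetric in the other coordinates. It is therefore $v_j-v_i$ times a linear
form that vanishes at $\one$, is symmetric in $v_i,v_j$, and is symmetric in the other
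coordinates. Such a form is a multiple of $(\Pi v)_i+(\Pi v)_j$. Hence
\[
 Q_{ij}(v)=b\bigl[(\Pi v)_j^2-(\Pi v)_i^2\bigr]
\]
for a constant $b$. For $n=2$ the bracket is zero. For $n\ge3$, evaluation at $v=e_j$ gives
$b(n-2)/n=\beta_n/(n(n-1))$. Summing over $i<j$ proves \eqref{eq:second}.

In the consecutive uniform case, $\Sigma_U$ is diagonal with entries $(i^2-1)/12$. Then
$(\Pi\Sigma_U\Pi)_{ii}$ equals $(n-2)i^2/(12n)$ plus a term independent of $i$, which drops
out of \eqref{eq:second}. The identity $\sum_i(2i-n-1)i^2=n(n-1)(n+1)^2/6$ gives the stated
value. For $n=3$, symmetry and $B\one=0$ give $\beta_3=2a_3B_{33}$. The classical values
$a_3=3/(2\sqrt\pi)$ and $M_{33}=1+\sqrt3/(2\pi)$ yield
$\beta_3=3(9-4\sqrt3)/(8\pi^{3/2})$.
\end{proof}

\subsection{Blocking versus pushing}

Take consecutive sites and a uniform initial word. Write $I^-_{\bn}(t)$ for $I(W_0;W_t)$ when
all species block, and $I^+_{\bn}(t)$ when all species push. Set
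\[
 p_{\rm R}=\frac13-\frac{\sqrt3}{4\pi},\qquad p_{\rm M}=\frac16+\frac{\sqrt3}{4\pi},\qquad
 \Lambda=\frac1{1024\,\pi^{3/2}}\Bigl(\frac3{p_{\rm R}}-\frac1{p_{\rm M}}\Bigr)
 \Bigl(\frac{32}{\sqrt3}+\frac3{p_{\rm R}}+\frac1{p_{\rm M}}\Bigr).
\]
Since $0<p_{\rm R}<p_{\rm M}$, we have $\Lambda>0$.

\begin{theorem}[Separation of the rules]\label{thm:rules}
For every composition,
\begin{equation}\label{eq:diff}
 I^-_{\bn}(t)-I^+_{\bn}(t)=-2\cT(E)\,t^{-3/2}+O(t^{-2}),
\end{equation}
where $\cT(E)$ is evaluated under pushing. The coefficient $-2\cT(E)$ equals $2\Lambda/3$ for
$\bn=(2,1)$ and $2\Lambda/9$ for $\bn=(1,2)$. For these two compositions,
$I^+_{\bn}(t)<I^-_{\bn}(t)$ for all sufficiently large $t$.
\end{theorem}

\begin{proof}
Up to a translation, reflection preserves the initial law and relabels the input bijectively.
Thus \eqref{eq:diff} follows from \eqref{eq:C3}, Lemma~\ref{lem:reflect} and
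Theorem~\ref{thm:main} with $R=4$.

Now consider a pushing pair and a singleton. Label the three words $\rm L,M,R$ by the place of
the singleton, and let a prime denote the derivative in its coordinate of $\eta$. All
functions and derivatives below are evaluated at $\eta=0$. Of the two leader coordinates only
$\ell_2$ is random. By Lemma~\ref{lem:leader} and translation invariance, the derivatives of
$P_w$ in the two leader coordinates are opposite, and the same is true of $E_w$. For both
compositions, therefore,
\begin{equation}\label{eq:Tpair}
 2\cT(E)=\sigma_2^2\sum_w\Bigl[\frac{2P_w'E_w'}{p_w}-\frac{E_w(P_w')^2}{p_w^2}\Bigr].
\end{equation}

Replace each $\phi_j$ in \eqref{eq:f} by $\varphi_j=\phi_j-\delta\phi_{j-3}/6$. This changes
$P_w$ into $P_w+\delta E_w+O(\delta^2)$. The factor belonging to the pair becomes
$\varphi_0(x_1)\varphi_0(x_2)-\varphi_1(x_1)\varphi_{-1}(x_2)$ on $x_1<x_2$. Its integral over
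$x_1\le x$ is $\varphi_1(x)$, and its integral over $x_2\le x$ is
$\varphi_1(x)^2-\varphi_0(x)\varphi_2(x)$. The singleton contributes $\varphi_0(x-\theta)$.
Integration by parts shows that, to first order in $\theta$, the words $\rm L$ and $\rm R$
have masses
\begin{equation}\label{eq:masses}
 \frac12-\theta\int\varphi_0^2
 \qquad\text{and}\qquad
 \frac13-\int\varphi_0^2\varphi_2+\frac{3\theta}2\int\varphi_0^2\varphi_1 ,
\end{equation}
respectively. The three masses sum to one. At $\delta=0$ we recover the values of
$p_{\rm R}$ and $p_{\rm M}$ above, together with $P_{\rm R}'=3/(8\sqrt\pi)$ and
$P_{\rm M}'=1/(8\sqrt\pi)$, as in \cite[Theorem~6.4]{Lee}.

The $\delta$-derivatives of $\varphi_0,\varphi_1,\varphi_2$ are $(x^3-3x)\phi/6$,
$(1-x^2)\phi/6$ and $x\phi/6$. By parity, $E_{\rm L}=E_{\rm L}'=0$. Hence
$E_{\rm M}=-E_{\rm R}$ and $E_{\rm M}'=-E_{\rm R}'$. The odd part of $\phi_2=\phi+x\Phi$ is
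$x/2$, so \eqref{eq:masses} gives
\[
 E_{\rm R}=-\frac16\int(x^4-3x^2)\phi^2=\frac1{16\sqrt\pi}.
\]
Put $c_3=\int\phi^3=1/(2\sqrt3\,\pi)$. Then $\int x^2\phi^3=c_3/3$, and integration by parts
gives $\int x\phi^2\Phi=c_3/2$ and $\int x^3\phi^2\Phi=2c_3/3$. Therefore
\[
 E_{\rm R}'=\frac12\int(x^3-3x)\phi^2\Phi+\frac14\int(1-x^2)\phi^3
 =-\frac1{8\sqrt3\,\pi}.
\]
With $u_w=P_w'/p_w$, the sum in \eqref{eq:Tpair} is
\[
 (u_{\rm R}-u_{\rm M})\bigl[2E_{\rm R}'-E_{\rm R}(u_{\rm R}+u_{\rm M})\bigr]=-\Lambda .
\]
Finally, $\sigma_2^2=2/3$ for $(2,1)$ and $\sigma_2^2=2/9$ for $(1,2)$.
\end{proof}

Since $\Lambda\approx0.0785$, the leading term of $t(I^-_{\bn}-I^+_{\bn})$ at $t=16384$ is
about $0.00041$ for $(2,1)$ and $0.00014$ for $(1,2)$. These agree with the differences
$0.13512-0.13471$ and $0.04490-0.04476$ of the values printed in \cite[Section~6.5]{Lee}.

\section{Failure of monotonicity}\label{sec:mono}

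In this section the species are distinct, the initial sites are fixed, and $W_0$ is drawn from
a prior. We drop the second index of the coordinates. By Proposition~\ref{prop:lee},
\begin{equation}\label{eq:poisson}
 z_i(t)=z_i(0)+N_i,\qquad 0\le r_i(t)-z_i(t)\le n-1,
\end{equation}
where the $N_i$ are independent Poisson variables of mean $t$.

\begin{theorem}[The information can increase]\label{thm:mono}\leavevmode
\begin{enumerate}
\item[(i)] For every $n\ge3$ and all times $0<t_1<\dots<t_m$, there are initial sites and a
prior such that $I(W_0;W_{t_1})<\dots<I(W_0;W_{t_m})$.
\item[(ii)] There is an absolute constant $c>0$ with the following property. For every
sufficiently large $n$, there are initial sites, a prior that is uniform on two words, and
times $t<t'$ such that $I(W_0;W_{t'})\ge I(W_0;W_t)+c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) First let $n=3$ and take the sites $0,1,d$ with $d\ge9$. Let $\mu_t$ and $\nu_t$ be the
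laws of $W_t$ for the initial words $123$ and $132$. We fix $t>0$ and let $d\to\infty$. Denote
by $j(w)$ the number of letters to the right of $3$ in $w$. We claim that
\begin{equation}\label{eq:cost}
 -\log\mu_t(w)=j(w)\,d\log d+O_t(d)\qquad\text{for all six words }w.
\end{equation}
For the initial word $123$ we have $z(0)=(0,1,d)$. If species $i$ is to the right of species
$3$ at time $t$, then \eqref{eq:poisson} forces $N_i\ge d-2$. Since
$\PP(N_i\ge k)\le t^k/k!$, independence and Stirling's formula give the lower bound in
\eqref{eq:cost}. For the upper bound, prescribe $z_3(t)=d$, and choose distinct values of
$z_1(t),z_2(t)$ in $\{3,6,d+3,d+6\}$ so that the three coordinates are ordered as $w$. They
differ by at least three, so the physical word is $w$. Exactly $j(w)$ of the increments are
$d+O(1)$, and the others are bounded. This proves \eqref{eq:cost}.

For the initial word $132$ we have $z_1(0)=0$ and $z_3(0)=1$, and species $2$ is rightmost at
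time $t$ with probability tending to one. On that event, species $1$ is to the right of
species $3$ exactly when $z_1(t)\ge z_3(t)$. Hence $\nu_t(312)\to b(t)$ and
$\nu_t(132)\to1-b(t)$, where
\[
 b(t)=\PP(N_1>N_3)=\frac12-\frac1{2\pi}\int_0^\pi e^{-2t(1-\cos\theta)}\,d\theta .
\]
This function is strictly increasing. Since $j(132)=1$, $j(312)=2$, and the entropy of $\nu_t$
is at most $\log6$, the relative entropy satisfies
\[
 \lim_{d\to\infty}\frac{D(\nu_t\|\mu_t)}{d\log d}=1+b(t).
\]
Fix $d$ so large that $D(\nu_t\|\mu_t)$ is strictly increasing along $t_1,\dots,t_m$. Give the
words $123$ and $132$ the probabilities $1-\delta$ and $\delta$. As $\mu_t$ has full support,
\[
 I(W_0;W_t)=\delta D(\nu_t\|\mu_t)-D\bigl((1-\delta)\mu_t+\delta\nu_t\,\|\,\mu_t\bigr)
 =\delta D(\nu_t\|\mu_t)+O_{d,t}(\delta^2).
\]
A sufficiently small $\delta$ proves (i) for $n=3$.

For $n>3$, add species $i$ at the site $id'$ for $4\le i\le n$. As $d'\to\infty$, with
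probability tending to one these particles keep their order and do not meet the first three
before time $t_m$. The information at each of the $m$ times converges to its three-particle
value, so the strict inequalities persist.

(ii) Put $k=n-2$ and $x_k=\sqrt{2\log k}$, and let $U$ be uniform on $\{-1,1\}$. Start species
$1$ at $-Ud$, species $2$ at $Ud$, and species $j\ge3$ at $\lceil x_kd\rceil+j$. The occupied
sites are fixed, and $U$ labels the two initial words. Let $t=\vartheta d^2$ and
$d\to\infty$. By \eqref{eq:poisson} and the central limit theorem, $I(W_0;W_t)$ converges to
the information $\mathcal I_k(\vartheta)$ between $U$ and the ranking of
\[
 Y_1=-U+\sqrt\vartheta\,G_1,\qquad Y_2=U+\sqrt\vartheta\,G_2,\qquad
 Y_j=x_k+\sqrt\vartheta\,G_j\quad(3\le j\le n),
\]
where the $G_j$ are independent standard normals. For fixed $x$, the number of $j\ge3$ with
$Y_j<x$ is binomial with mean
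\[
 m_k(x)=k\,\Phi\bigl((x-x_k)/\sqrt\vartheta\bigr)=k^{1-1/\vartheta+o(1)}\qquad(k\to\infty).
\]

Suppose that $\vartheta<1$. Let $V=\sgn(Y_2-Y_1)$, and let $V'$ be the indicator that
$Y_j<\max(Y_1,Y_2)$ for some $j\ge3$. Since $m_k(x)\to0$, we have $\PP(V'=1)\to0$. When
$V'=0$, the ranking is determined by $V$ and the ranking of $Y_3,\dots,Y_n$. The latter is
independent of $(U,V)$. The chain rule gives, with $H$ denoting entropy,
\[
 \mathcal I_k(\vartheta)\le I(U;V)+H(V')+\PP(V'=1)\log2=I(U;V)+o(1).
\]

Suppose instead that $\vartheta>1$. Then $m_k(x)\to\infty$, and $m_k(x')/m_k(x)\to\infty$ for
$x'>x$. For $i=1,2$, apply $m_k^{-1}$ to the number of $j\ge3$ with $Y_j<Y_i$, using the value
zero if this number is $0$ or $k$. The result is a function of the ranking. By Chebyshev's
inequality, applied conditionally on $Y_i$, it converges to $Y_i$ in probability. Lower
semicontinuity of mutual information under weak convergence gives
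\[
 \liminf_{k\to\infty}\mathcal I_k(\vartheta)\ge I(U;Y_1,Y_2).
\]

Both $I(U;V)$ and $I(U;Y_1,Y_2)$ are continuous in $\vartheta$ and independent of $k$. At
$\vartheta=1$ the second is strictly larger, because the likelihood ratio $e^{2(Y_2-Y_1)}$ is
not a function of $V$. Let $c$ be half their difference there. Choose
$\vartheta<1<\vartheta'$ close to one, then $k$ large, and finally $d$ large. The times
$t=\vartheta d^2$ and $t'=\vartheta'd^2$ satisfy (ii).
\end{proof}

By continuity, the prior in (i) may be chosen to have full support. The construction uses a
large gap and a very small prior weight, which is consistent with the absence of a visible
increase in the numerical search of \cite[Section~7]{Lee}. In (ii), the additional particles
mix with the first two and act as a scale from which their positions can be read.

\section{Summary and open problems}\label{sec:open}

For every composition and every assignment of the two rules, the ordering information has an
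expansion in $t^{-1/2}$ to the order allowed by the moments of the initial diameter. Its
leading coefficient is determined by the initial leaders and the GUE experiment \eqref{eq:J}
(Theorem~\ref{thm:main}). For consecutive sites and a uniform word, this coefficient is
positive and is shared by blocking and pushing (Corollary~\ref{cor:packed}). Among systems of
distinct species, monotonicity for all sites and priors holds only for two particles
(Theorem~\ref{thm:mono}).

\paragraph{Comparison of the rules.}
We have not settled Lee's question whether $I^+_{\bn}(t)<I^-_{\bn}(t)$ for every $t>0$
whenever a species is repeated. Theorem~\ref{thm:rules} proves the inequality at large times
for three particles. For other compositions, the large-time inequality would follow from
$\cT(E)<0$ under pushing.

\paragraph{Growing systems and intermediate rules.}
Our error bounds are for fixed $n$, and the regime in which $n$ grows with $t$ remains open.
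We also do not treat the rules of \cite{LeeInterp} that interpolate between blocking and
pushing, to which the determinantal formula \eqref{eq:kernel} does not apply.

\begin{thebibliography}{99}\small

\bibitem{LeeInterp}
E.~Lee. Integrability of multispecies long-range swap models with species-dependent
interpolation. arXiv:2604.12136, 2026.

\bibitem{Lee}
E.~Lee. Ordering information in multispecies long-range swap processes.
arXiv:2611.32766, 2026.

\bibitem{Schutz}
G.~M. Sch\"utz. Exact solution of the master equation for the asymmetric exclusion process.
\emph{J. Stat. Phys.} 88 (1997), 427--445.

\bibitem{AKK}
M.~Alimohammadi, V.~Karimipour and M.~Khorrami. Exact solution of a one-parameter family of
asymmetric exclusion processes. \emph{Phys. Rev. E} 57 (1998), 6370--6376.

\bibitem{BF}
A.~Borodin and P.~L. Ferrari. Large time asymptotics of growth models on space-like paths I:
PushASEP. \emph{Electron. J. Probab.} 13 (2008), 1380--1418.

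\bibitem{Warren}
J.~Warren. Dyson's Brownian motions, intertwining and interlacing.
\emph{Electron. J. Probab.} 12 (2007), 573--590. arXiv:math/0509720.

\bibitem{Bar}
Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{ACLM}
A.~Aliaidar, Y.~Choi, E.~Lee and T.~Mukazhanov. Persistence of a first-class particle in the
two-species PushASEP. arXiv:2611.41824, 2026.

\bibitem{BR}
R.~N. Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}.
Wiley, New York, 1976.

\bibitem{FF}
P.~L. Ferrari and R.~Frings. Finite time corrections in KPZ growth models.
\emph{J. Stat. Phys.} 144 (2011), 1123--1150.

\bibitem{PvdM}
V.~V. Prelov and E.~C. van der Meulen. An asymptotic expression for the information and
capacity of a multidimensional channel with weak input signals.
\emph{IEEE Trans. Inform. Theory} 39 (1993), 1728--1735.

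\bibitem{Verdu}
S.~Verd\'u. On channel capacity per unit cost.
\emph{IEEE Trans. Inform. Theory} 36 (1990), 1019--1030.

\end{thebibliography}

\end{document}
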